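\documentclass[11pt]{article}
\usepackage{a4wide,cite,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sk}{\mathsf{b}}
\newcommand{\so}{\mathsf{o}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dlog}{\mathrm{d}\log}
\newcommand{\pf}{\noindent{\em Proof.} }

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\LARGE Separation of variables for the dimer integrable systems\\[3mm]
and the quantum spectral transform}
\\[6mm]
\begin{small}
\textbf{Abstract:}~
Goncharov and Kenyon attached an integrable system to every convex lattice polygon by means of the dimer model on a torus. Its spectral transform sends a weighted graph to a curve of genus $g$ with $g$ points on it. We prove for every polygon that these points are canonical variables. Hence the spectral transform is a birational Poisson isomorphism onto the Beauville system of the toric surface, as was known for the standard triangles. We then quantize the transform. The skew field of the quantum dimer system is identified with the symmetric part of the skew field of $g$ independent $q$-commuting pairs, and each pair satisfies the quantized equation of the spectral curve.
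\end{small}

\section{Introduction}

Many integrable systems are solved through a matrix depending on a spectral parameter. Its characteristic equation defines a curve, and a normalized eigenvector defines a divisor on that curve. Beauville showed that the gauge classes of polynomial matrices with a given smooth curve form an affine part of the Jacobi variety \cite{Beauville90}. Smirnov and Zeitlin \cite{SZ} and Inoue \cite{Inoue} made this correspondence explicit. They fix a gauge for a monodromy matrix and describe the divisor by Sklyanin's separation of variables (SoV) \cite{Sklyanin}, so that its points are canonical coordinates. In \cite{Inoue} this is carried out, shape by shape, for matrices of size two and three with degenerate leading and constant terms.

Goncharov and Kenyon \cite{GK} constructed an integrable system, and its quantization, for an arbitrary convex lattice polygon $N$. The phase space consists of edge weights on a bipartite graph $\Gamma$ on a torus, and the monodromy matrix is replaced by the Kasteleyn matrix $K(z,w)$:
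\begin{equation}\label{scheme}
 \text{weights on }\Gamma
 ~\stackrel{\text{(I)}}{\longrightarrow}~ K(z,w)~(\rightarrow C)
 ~\stackrel{\text{(II)}}{\longrightarrow}~ p_1+\cdots+p_g\in \mathrm{Div}(C).
\end{equation}
Here $C$ is the curve $\det K=0$, and its genus $g$ is the number of interior lattice points of $N$. The composite is the spectral transform of Kenyon and Okounkov \cite{KO}. Fock proved that it is birational \cite{Fock}, and a rational formula for the inverse is given in \cite{GGK}.

The target of \eqref{scheme} has a Poisson structure of its own. It is the Beauville system of the toric surface of $N$, built from the form $\dlog z\wedge\dlog w$ \cite{Beauville91,Bottacin,GK}. One therefore asks whether the spectral transform identifies the two integrable systems. George and Inchiostro proved this when $N$ is a standard triangle \cite{GI}. Canonical separated variables were known earlier for generic monodromy matrices with an $r$-matrix bracket \cite{Sklyanin,Scott,Gekhtman,HM}, and such matrices are related to dimers in \cite{FM,Izosimov}. To our knowledge the question has remained open for general $N$.

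The question has a quantum counterpart. Enriquez and Rubtsov \cite{ER} and Babelon and Talon \cite{BT} quantized Beauville's Hamiltonians by imposing the equation of the curve on $g$ independent pairs of operators. The expectation that the quantum dimer system separates in this way underlies the quantization conditions proposed in \cite{FHM}. Quantum SoV has been developed for particular chains, such as the relativistic Toda chain \cite{KLS} and the $U_q(\widehat{sl}_n)$ chains \cite{Smirnov}.

In this paper we answer both questions for all polygons. Let $\Gamma$ be a minimal graph whose polygon $N$ has $g\geq1$ interior lattice points, and write $p_i=(z_i,w_i)$. The definitions are recalled in \S2.

\begin{theorem}\label{th:classical}
In the Goncharov--Kenyon bracket,
$$
 \{z_i,z_j\}=\{w_i,w_j\}=0,\qquad \{z_i,w_j\}=\delta_{i,j}\,z_iw_i .
$$
Consequently the spectral transform is a birational Poisson isomorphism from the dimer integrable system to the Beauville system of $N$.
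\end{theorem}

Let $q$ be an indeterminate, and let $\mathbb{A}$ be the skew field of fractions of the Goncharov--Kenyon quantum torus over $\C(q^{1/2})$. Let $\mathbb{E}\subset\mathbb{A}$ be the central subfield generated by the zig-zag Casimirs. Let $\mathbb{B}$ be the skew field of fractions of the quantum torus over $\mathbb{E}$ with generators $\hat z_i,\hat w_i$ $(1\leq i\leq g)$ and relations
\begin{equation}\label{weyl}
 \hat z_i\hat w_j=q^{\delta_{i,j}}\hat w_j\hat z_i,\qquad
 [\hat z_i,\hat z_j]=[\hat w_i,\hat w_j]=0 .
\end{equation}
The divisor in \eqref{scheme} depends on the choice of a white vertex. In the next theorem we take one of valence at least three, which exists by Euler's formula.

\begin{theorem}\label{th:quantum}
There is an isomorphism $\mathbb{A}\simeq\mathbb{B}^{\mathfrak{S}_g}$ over $\mathbb{E}$ which reduces to the spectral transform at $q=1$. Under it, the coefficients $H_a$ of the quantum dimer partition function satisfy
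\begin{equation}\label{baxter}
 \sum_{a\in N\cap\Z^2}H_a\;q^{-a_1a_2/2}\,\hat z_i^{\,a_1}\hat w_i^{\,a_2}=0,
 \qquad i=1,\cdots,g .
\end{equation}
\end{theorem}

We follow the plan of \cite{Inoue}: fix a gauge, locate the divisor by a rank condition on the matrix, and show that its points are canonical. The use of two spectral parameters lets us treat all shapes at once. In place of the $r$-matrix we use the vanishing of the twisted homology of the torus. In the quantum case the new points are that the Kasteleyn matrix acquires commuting columns, and that the divisor does not depend on the weights at one vertex.

In \S2 we recall the spectral transform and study the arrow (II) locally. Theorem \ref{th:classical} is proved in \S3 and Theorem \ref{th:quantum} in \S4. The proofs of the auxiliary lemmas on the torus and on the curve are collected in the appendices. Our results are algebraic: we do not discuss roots of unity or the spectra of the quantum Hamiltonians in a Hilbert space.

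\section{Kasteleyn matrix and eigenvector map}

\subsection{Preliminary}

Identify the first homology of an oriented torus with $\Z^2$, so that the intersection form is $\langle a,c\rangle=a_1c_2-a_2c_1$. Let $\Gamma$ be a bipartite graph on the torus, with $n$ white and $n$ black vertices, whose faces are discs. Orient each edge $e$ from its white end $\sw(e)$ to its black end $\sk(e)$. A cycle is a function on the edges whose sum at every vertex is zero. Let $\Lambda$ be the lattice of integral cycles, and let $[\gamma]\in\Z^2$ be the class of $\gamma\in\Lambda$.

At each vertex $\sv$, order the edges counterclockwise, starting from any one of them. For functions $f,h$ on the edges put
$$
 \delta_\sv(f,h)=\frac12\sum_{e<e'\text{ at }\sv}(f_eh_{e'}-f_{e'}h_e),\qquad
 \ep_\circ=\sum_{\sv\text{ white}}\delta_\sv,\qquad
 \ep_\bullet=\sum_{\sv\text{ black}}\delta_\sv .
$$
On cycles these forms do not depend on the starting edges. The usual formula for intersection numbers on a ribbon graph reads
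\begin{equation}\label{intersection}
 \ep_\circ(f,h)+\ep_\bullet(f,h)=\langle[f],[h]\rangle .
\end{equation}
Reversing the order at the black vertices gives the intersection form $\ep=\ep_\circ-\ep_\bullet$ of the conjugate surface of \cite{GK}. The phase space is $\mathcal{X}=\mathrm{Hom}(\Lambda,\C^*)$, with the bracket
$$
 \{X^\gamma,X^{\gamma'}\}=\ep(\gamma,\gamma')\,X^{\gamma+\gamma'} .
$$
The opposite convention for the conjugate surface changes the overall sign.

A zig-zag path turns maximally left at the vertices of one color and maximally right at those of the other. Such a path $\alpha$ lies in the kernel of $\ep$, so $X^\alpha$ is a Casimir. Let $E$ be the field generated by these Casimirs. The graph is minimal if the lifts of the zig-zag paths to the plane are not closed, have no self-intersections, and form no parallel bigons.

\subsection{Spectral curve and divisor}

Fix a white vertex $\so$ and a spanning tree. Let $\pi_\sv$ be the path in the tree from $\so$ to $\sv$, and put $\gamma_e=\pi_{\sw(e)}+e-\pi_{\sk(e)}\in\Lambda$. This fixes the gauge. Write $x=(z,w)$, $x^a=z^{a_1}w^{a_2}$, $\theta_1=z\partial_z$ and $\theta_2=w\partial_w$. With Kasteleyn signs $\kappa_e$, set
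$$
 K_e(x)=\kappa_eX^{\gamma_e}x^{[\gamma_e]},\qquad
 K(x)_{\sw,\sk}=\sum_{e:\,\sw\to\sk}K_e(x).
$$
Choose a perfect matching $M_0$. After division by a monomial, $\det K$ becomes
\begin{equation}\label{P}
 P(x)=\sum_M s(M)\,X^{M-M_0}x^{[M-M_0]}=\sum_aH_ax^a .
\end{equation}
The sum is over perfect matchings, and the sign $s(M)$ depends only on $[M-M_0]$. The polygon $N$ is the Newton polygon of $P$. Let $P_e$ be the part of \eqref{P} with $e\in M$.

Let $K'$ be $K$ with the row $\so$ deleted. Let $\Delta=(\Delta_\sk)$ be the vector of cofactors of that row, divided by the same monomial. Thus
\begin{equation}\label{Delta}
 \Delta_\sk=\sum_M\pm X^{\gamma}x^{[\gamma]},\qquad \gamma=\pi_\sk+M-M_0,
\end{equation}
where $M$ runs over the perfect matchings of $\Gamma\setminus\{\so,\sk\}$. We have $K'\Delta=0$, and $K_e\Delta_{\sk(e)}=P_e$ for the edges $e$ at $\so$.

We use the following known results.

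\begin{theorem}\label{known}
Let $\Gamma$ be minimal and $g\geq1$.

(i) \cite{GK,Gulotta,IU} Each vertex of $N$ comes from exactly one perfect matching. The classes of the zig-zag paths are the primitive segments of $\partial N$. The part of $P$ on a side is, up to sign and a monomial, the product of the binomials $1\pm X^\alpha x^{[\alpha]}$ over the zig-zag paths of that side. The $d$ zig-zag paths through a vertex of valence $d$ are distinct.

(ii) \cite{KO,GK,Fock,GGK} For generic $X$, the closure $C$ of $P=0$ in the toric surface of $N$ is a smooth curve of genus $g$. It meets the boundary transversally, in one point for each zig-zag path. The $\Delta_\sk$ cut out a reduced divisor $S=p_1+\cdots+p_g$ on $C\cap(\C^*)^2$. The coordinates $z_i,w_i$ are algebraically independent over $E$, and
$$
 \C(\mathcal{X})=F^{\mathfrak{S}_g},\qquad F=E(z_1,w_1,\cdots,z_g,w_g).
$$

(iii) \cite{GGK} For each $\sk$ there are a finite set $N_\sk\subset\Z^2$ and a finite system of linear equations for polynomials supported in $N_\sk$, with coefficients which are Laurent polynomials in the $X^\alpha$, having the following property. Up to a factor, $\Delta_\sk$ is the only solution which vanishes on $S$.
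\end{theorem}

From now on $M_0$ is the matching of a vertex of $N$. By (i), $H_a\in E$ for $a\in\partial N$. The $g$ interior coefficients $H_a$ are the Hamiltonians.

The Casimirs fix the boundary points of $C$, and a curve with these boundary points is determined by $g$ generic points of $(\C^*)^2$. The {\em Beauville bracket}, in its description by divisors, is the bracket on $F^{\mathfrak{S}_g}$ for which $E$ is central and the leaves carry the form
\begin{equation}\label{Omega}
 \Omega=\sum_{i=1}^g\dlog z_i\wedge\dlog w_i .
\end{equation}
Its Hamiltonians are the coefficients of the curve. For the description by moduli of sheaves see \cite{Bottacin,HM}.

\subsection{Local structure of the eigenvector map}

Call $p\in(\C^*)^2$ a {\em simple point} if the $\Delta_\sk$ generate the maximal ideal at $p$. Their ideal contains $P$, so the $p_i$ are simple by Theorem \ref{known}(ii). At such a point the left eigenvector of $K$ has zero $\so$-component. This is the form which Sklyanin's condition takes here.

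\begin{lemma}\label{local}
At a simple point $p$, the left kernel of $K'(p)$ is spanned by one vector $\phi$. The right kernel $U$ has the basis $\theta_1\Delta(p),\theta_2\Delta(p)$. The map
$$
 U\to\C^2,\qquad\psi\mapsto\bigl(\phi\,\theta_1K'(p)\,\psi,\ \phi\,\theta_2K'(p)\,\psi\bigr)
$$
is bijective, and $\phi\,\theta_1K'(p)\,\theta_2\Delta(p)\neq0$.
\end{lemma}

\pf If $K'(p)$ had rank less than $n-2$, all $\Delta_\sk$ would vanish to second order. So its rank is $n-2$. Invertible row and column operations near $p$ bring $K'$ to the direct sum of a unit matrix and a row $(\xi,\zeta)$. They bring $\Delta$ to a unit times $(0,\cdots,0,\zeta,-\xi)$, so $\xi,\zeta$ are local coordinates. The assertions are invariant under these operations. In the normal form they reduce to $\theta_1\xi\,\theta_2\zeta-\theta_2\xi\,\theta_1\zeta\neq0$. $\square$

\medskip
The same normal form holds with $X$ as a parameter. Hence $p$, $\phi$ and $U$ vary holomorphically with $X$. The lemma also holds over the field $F$.

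We need two global facts, proved in Appendices B and C. In both, $\Gamma$ is minimal and $X$ is generic.

\begin{lemma}\label{residue}
(i) The differential $\omega_e=P_e\,\dlog z/\theta_2P$ on $C$ has simple poles at the points of the two zig-zag paths through $e$, and no other poles. The only linear relation among the $\omega_e$ for the edges at a white vertex is $\sum\omega_e=0$.

(ii) For a white vertex $\sw$ of valence $d$, the polynomials $K_e\Delta_{\sk(e)}$, $e\ni\sw$, span a space of dimension $d-1$ if $\sw\neq\so$, and of dimension $d$ if $\sw=\so$. All $\Delta_\sk$ are nonzero.
\end{lemma}

\begin{lemma}\label{bounded}
Every finite subset of $\Z^2$ lies in a finite set $\Sigma$ with the following property. The polynomials $x^c\Delta_\sk$ and $x^cP$ which are supported in $\Sigma$ span a subspace of codimension $g$ in the space of all polynomials supported in $\Sigma$.
\end{lemma}

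\section{Poisson structure of the divisor}

The following lemma expresses the vanishing of the homology of the torus with coefficients in a nontrivial local system of rank one. Its proof is in Appendix A.

\begin{lemma}\label{twisted}
Let $\chi\in(\C^*)^2$, $\chi\neq(1,1)$. Let $u^\circ,u^\bullet,v^\circ,v^\bullet$ be functions on the edges with
$$
 u^\bullet_e=\chi^{[\gamma_e]}u^\circ_e,\qquad v^\bullet_e=\chi^{-[\gamma_e]}v^\circ_e .
$$
Suppose that $u^\circ,v^\circ$ sum to zero at each white vertex, and $u^\bullet,v^\bullet$ at each black vertex. Then $\ep_\circ(u^\circ,v^\circ)+\ep_\bullet(u^\bullet,v^\bullet)=0$.
\end{lemma}

The next proposition does not require $\Gamma$ to be minimal.

\begin{proposition}\label{canonical}
Let $p\neq\tilde p$ be simple points, regarded as local functions of $X$. For $a,c\in\Z^2$,
$$
 \{\log p^a,\log p^c\}=\langle a,c\rangle,\qquad\{\log p^a,\log\tilde p^{\,c}\}=0 .
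$$
\end{proposition}

\pf Extend $\phi$ by $\phi_\so=0$. For $\psi\in U$ put
$$
 f_e=\phi_{\sw(e)}K_e(p)\,\psi_{\sk(e)} .
$$
This sums to zero at the black vertices because $\phi K(p)=0$. It sums to zero at the white vertices because $K'(p)\psi=0$ and $\phi_\so=0$. So $f$ is a complex cycle, and $\sum_ef_e\gamma_e=f$.

Extend $\psi$ to a holomorphic family in $U$, differentiate $K'(p)\psi=0$ with respect to $X$, and multiply by $\phi$. This gives
\begin{equation}\label{variation}
 \dlog p^{[f]}=-\dlog X^f ,
\end{equation}
where both sides are extended linearly to complex exponents. The map $\psi\mapsto[f]$ is the bijection of Lemma \ref{local}. Hence every bracket in the proposition equals $\ep(f,\tilde f)$ for two cycles of this kind, with $[f]=a$ and $[\tilde f]=c$.

Suppose first that $f$ and $\tilde f$ belong to the same point. At a black vertex both are multiples of $(\phi_{\sw(e)}K_e(p))_e$. So $\ep_\bullet(f,\tilde f)=0$, and \eqref{intersection} gives $\ep(f,\tilde f)=\langle a,c\rangle$.

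Now let $\tilde f$ be formed from $\tilde\phi,\tilde\psi$ at $\tilde p$. Exchange the two right vectors, and define
\begin{align*}
 u^\circ_e&=\phi_{\sw(e)}K_e(\tilde p)\,\tilde\psi_{\sk(e)},&
 u^\bullet_e&=\phi_{\sw(e)}K_e(p)\,\tilde\psi_{\sk(e)},\\
 v^\circ_e&=\tilde\phi_{\sw(e)}K_e(p)\,\psi_{\sk(e)},&
 v^\bullet_e&=\tilde\phi_{\sw(e)}K_e(\tilde p)\,\psi_{\sk(e)} .
\end{align*}
These satisfy the hypotheses of Lemma \ref{twisted} with $\chi=p/\tilde p$. At a black vertex the factor $\psi_\sk\tilde\psi_\sk$ comes out of $\delta_\sk$, and at a white vertex the factor $\phi_\sw\tilde\phi_\sw$ comes out of $\delta_\sw$. Therefore
$$
 \delta_\sk(f,\tilde f)=\delta_\sk(u^\bullet,v^\bullet),\qquad
 \delta_\sw(f,\tilde f)=\delta_\sw(v^\circ,u^\circ)=-\delta_\sw(u^\circ,v^\circ).
$$
Thus $\ep(f,\tilde f)=-\ep_\circ(u^\circ,v^\circ)-\ep_\bullet(u^\bullet,v^\bullet)=0$. $\square$

\medskip
\noindent{\em Proof of Theorem \ref{th:classical}.}
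Apply Proposition \ref{canonical} to the $p_i$. The field $E$ is central for both brackets, and $F$ is generated by $E$ and the $z_i,w_i$. So the two brackets coincide. In both systems the Hamiltonians are the interior coefficients of $P$. $\square$

\medskip
Differentiating $P(p_i)=0$ along a leaf and substituting in \eqref{Omega}, we obtain the following.

\begin{corollary}\label{abel}
Let $\sigma_a=x^a\dlog z/\theta_2P$, for interior points $a$ of $N$, be the holomorphic differentials of $C$. Then $\Omega=\sum_a\mathrm{d}H_a\wedge\sum_i\sigma_a(p_i)$. In particular the $H_a$ Poisson commute. Up to a common sign, their flows are the constant vector fields on the Jacobi variety dual to the $\sigma_a$.
\end{corollary}

\section{Quantum spectral transform}

\subsection{Quantum torus and quantum Kasteleyn matrix}

We first work with formal series in $\hbar$, where $q=e^\hbar$. Take a basis $\beta_k$ of $\Lambda$. The derivations $D_k=X^{\beta_k}\partial/\partial X^{\beta_k}$ extend uniquely to $F$ and commute. Let $\mathcal{A}$ be $F[[\hbar]]$ with the Moyal product
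$$
 f\cdot h=\mathrm{mult}\circ\exp\Bigl(\frac\hbar2\sum_{k,l}\ep(\beta_k,\beta_l)D_k\otimes D_l\Bigr)(f\otimes h).
$$
Then $X^\gamma\cdot X^{\gamma'}=q^{\ep(\gamma,\gamma')/2}X^{\gamma+\gamma'}$, which is the relation of the quantum torus of \cite{GK}. The ring $\mathcal{D}=\mathcal{A}[\hbar^{-1}]$ is a skew field containing $\mathbb{A}$. The group $\mathfrak{S}_g$ acts on $\mathcal{D}$ and fixes $\mathbb{A}$. The quantum Hamiltonians are the elements $H_a$ of \eqref{P}, regarded in $\mathcal{A}$.

All linear combinations over skew fields are taken with coefficients on the left. Taking the lowest order in $\hbar$ shows:
\begin{quote}
$(*)$~ Vectors over $\mathcal{A}$ whose reductions modulo $\hbar$ are linearly independent are linearly independent over $\mathcal{D}$.
\end{quote}

The next lemma is due to Goncharov and Kenyon. We recall their exchange argument in our normalization.

\begin{lemma}\label{commute}\cite{GK}
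The $H_a$ commute in $\mathcal{A}$.
\end{lemma}

\pf For perfect matchings $M,M'$, the difference $M'-M$ is a sum of disjoint simple cycles $\ell$, and
$$
 \ep(M-M_0,M'-M_0)=\sum_\ell\ep(M-M_0,\ell).
$$
Suppose $[\ell]\neq0$. In the Poisson bracket of $H_{[M-M_0]}$ and $H_{[M+\ell-M_0]}$, the monomial $X^{2M+\ell-2M_0}$ arises only from the pair $(M,M+\ell)$. So $\ep(M-M_0,\ell)=0$ by Corollary \ref{abel}.

Now exchange $M$ and $M'$ along all cycles with $[\ell]=0$. This preserves $M+M'$ and both classes, and reverses the sign of the sum above. Hence $H_aH_c$ is invariant under $\hbar\mapsto-\hbar$, which means $H_aH_c=H_cH_a$. $\square$

\medskip
Introduce auxiliary variables $t^a$, $a\in\Z^2$, which commute with $\mathcal{D}$ and satisfy
$$
 t^at^c=q^{-\langle a,c\rangle/2}\,t^{a+c}.
$$
We write $P(t)$ and $P_e(t)$ for the results of replacing $x^a$ by $t^a$. Let $\hat\Delta_\sk$ be obtained from \eqref{Delta} by the replacement
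\begin{equation}\label{hatDelta}
 X^\gamma x^{[\gamma]}\ \mapsto\ q^{-\ep_\bullet(\pi_\sk,\gamma)}X^\gamma t^{[\gamma]} .
\end{equation}

\begin{proposition}\label{syzygy}
There are elements $\hat K_e=k_et^{[\gamma_e]}$, where $k_e$ is $\kappa_eX^{\gamma_e}$ times a power of $q^{1/2}$, such that
$$
 \sum_{e\ni\sw}\hat K_e\hat\Delta_{\sk(e)}=0\quad(\sw\neq\so),\qquad
 \hat K_e\hat\Delta_{\sk(e)}=P_e(t)\quad(e\ni\so).
$$
\end{proposition}

\pf Consider the quantum torus with basis $Y^u$, where $u$ is any integral function on the edges, and with product $Y^uY^v=q^{-\ep_\bullet(u,v)}Y^{u+v}$. By \eqref{intersection}, we have $\ep-\langle\,,\rangle=-2\ep_\bullet$ on $\Lambda$. So we may identify $Y^\gamma$ with $X^\gamma t^{[\gamma]}$ for $\gamma\in\Lambda$.

Form the Kasteleyn matrix with the edge weights $y_e=\kappa_eq^{-\ep_\bullet(e,M_0)}Y^e$. Edges with different black ends commute, so entries in different columns commute. This is the situation of Cartier and Foata \cite{CF}. The cofactors $d_\sk$ of the row $\so$ are well defined. Each term of $\sum_{e\ni\sw}y_ed_{\sk(e)}$ has one factor from each column, so this sum vanishes for $\sw\neq\so$, as in the commutative case. Put
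$$
 \hat K_e=Y^{\pi_{\sw(e)}}\,y_e\,Y^{-\pi_{\sk(e)}} .
$$
Multiplying out gives $Y^{\pi_\sk}d_\sk Y^{-M_0}=\hat\Delta_\sk$, and hence the first identity. The second follows from $\pi_\so=0$ and $q^{-\ep_\bullet(M,M_0)}Y^MY^{-M_0}=Y^{M-M_0}$. $\square$

\subsection{Quantization of one point}

For units $\hat z,\hat w$ of $\mathcal{A}$ put $\hat x^a=q^{-a_1a_2/2}\hat z^{a_1}\hat w^{a_2}$. For $R=\sum r_at^a$ put $R(\hat x)=\sum r_a\hat x^a$.

\begin{proposition}\label{onepoint}
Each point $p=p_i$ has a unique lift $(\hat z,\hat w)\in\mathcal{A}^2$ with $\hat\Delta_\sk(\hat x)=0$ for all $\sk$. It satisfies $\hat z\hat w=q\hat w\hat z$. Moreover $R(\hat x)=0$ for every $R$ in the left ideal generated by the $\hat\Delta_\sk$.
\end{proposition}

\pf Choose $\sk_1,\sk_2$ such that $\Delta_{\sk_1},\Delta_{\sk_2}$ are local coordinates at $p$. Their Jacobian is invertible, so the equations $\hat\Delta_{\sk_1}(\hat x)=\hat\Delta_{\sk_2}(\hat x)=0$ determine a unique lift, order by order in $\hbar$.

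Suppose that for some $m\geq1$ there are $\eta,\rho_\sk\in F$ with
$$
 \hat w\hat z\equiv q^{-1}\hat z\hat w+\hbar^m\eta\,zw,\qquad
 \hat\Delta_\sk(\hat x)\equiv\hbar^m\rho_\sk\pmod{\hbar^{m+1}} .
$$
This holds for $m=1$. We show that $\eta$ and $\rho$ vanish, so that it holds for all $m$.

Reordering the factors gives
$$
 \hat x^a\hat x^c\equiv q^{\langle a,c\rangle/2}\hat x^{a+c}+\hbar^m\eta\,a_2c_1\,p^{a+c}\pmod{\hbar^{m+1}} .
$$
Hence, for $R$ and $R'=\sum r'_ct^c$ with coefficients in $\mathcal{A}$,
\begin{equation}\label{product}
 (R'R)(\hat x)\equiv\sum_cr'_c\,R(\hat x)\,\hat x^c-\hbar^m\eta\;\theta_1R'(p)\,\theta_2R(p)\pmod{\hbar^{m+1}},
\end{equation}
where the last term is computed from the reductions modulo $\hbar$. Apply this to the first identity of Proposition \ref{syzygy}. We get
$$
 K'(p)\,\rho=\eta\;\theta_1K'(p)\,\theta_2\Delta(p).
$$
Multiplying by $\phi$ and using Lemma \ref{local}, we find $\eta=0$. So $\rho$ lies in $U$, which is spanned by $\theta_1\Delta(p)$ and $\theta_2\Delta(p)$. Since $\rho_{\sk_1}=\rho_{\sk_2}=0$, the choice of $\sk_1,\sk_2$ forces $\rho=0$.

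Now \eqref{product} is an exact equality without its last term, which gives the final assertion. $\square$

\medskip
Denote the lift of $p_i$ by $\hat x_i=(\hat z_i,\hat w_i)$. By uniqueness, $\mathfrak{S}_g$ permutes these lifts. For complex numbers $\lambda=(\lambda_e)_{e\ni\so}$ put
$$
 P^\lambda=\sum_{e\ni\so}\lambda_eP_e=\sum_aH^\lambda_ax^a .
$$
Propositions \ref{syzygy} and \ref{onepoint} give
\begin{equation}\label{net}
 \sum_aH_a^\lambda\,\hat x_i^a=0\qquad\text{for all }\lambda\text{ and }i .
\end{equation}
The case $\lambda=\mathbf{1}=(1,\cdots,1)$ is \eqref{baxter}.

\subsection{Commutativity of different points}

From here on the valence of $\so$ is at least three. Define linear functions of $\lambda$ by
$$
 \nu_i(\lambda)=\bigl(\theta_1P^\lambda(p_i),\,\theta_2P^\lambda(p_i)\bigr),\qquad
 \tau_i(\lambda)=\det\bigl(\nu_i(\mathbf{1}),\nu_i(\lambda)\bigr),
$$
and extend them to $\lambda$ with entries in $F$. Since $C$ is smooth, $\nu_i(\mathbf{1})\neq0$.

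\begin{lemma}\label{independent}
For $i\neq j$, the functions $\tau_i$ and $\tau_j$ are linearly independent over $F$.
\end{lemma}

The proof is in Appendix B.

\begin{proposition}\label{twopoint}
For $i\neq j$, the elements $\hat z_i,\hat w_i$ commute with $\hat z_j,\hat w_j$.
\end{proposition}

\pf Suppose that the four commutators vanish modulo $\hbar^m$, as they do for $m=1$. By the Leibniz rule there is a bilinear form $\Pi$ on $F^2$ with
$$
 [\hat x_i^a,\hat x_j^c]\equiv\hbar^m\,\Pi(a,c)\,p_i^ap_j^c\pmod{\hbar^{m+1}} .
$$
It is enough to show that $\Pi=0$.

For nonzero complex $\lambda_e$, the substitution $X^\gamma\mapsto X^\gamma\prod_{e\ni\so}\lambda_e^{\gamma(e)}$ is an automorphism of the quantum torus. It sends each $H_a$ to $H^\lambda_a$, up to a common constant. So the $H^\lambda_a$ commute, by Lemma \ref{commute}. By \eqref{net},
$$
 \sum_{a,c}H^\lambda_cH^\lambda_a\,\hat x_i^a\hat x_j^c=0,\qquad
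 \sum_{a,c}H^\lambda_aH^\lambda_c\,\hat x_j^c\hat x_i^a=0 .
$$
Subtracting and taking the coefficient of $\hbar^m$, we obtain $\Pi(\nu_i(\lambda),\nu_j(\lambda))=0$. This is a polynomial identity in $\lambda$. Thus the $F$-bilinear form
$$
 B(\lambda,\mu)=\Pi\bigl(\nu_i(\lambda),\nu_j(\mu)\bigr)
$$
is alternating.

By Lemma \ref{independent}, choose $\lambda,\mu$ with $\tau_i(\lambda)=\tau_j(\mu)=0$ and with $\tau_j(\lambda),\tau_i(\mu)$ nonzero. After subtracting multiples of $\mathbf{1}$, we have $\nu_i(\lambda)=\nu_j(\mu)=0$. Then $B(\lambda,\cdot)=0$ and $B(\cdot,\mu)=0$. Since $B$ is alternating,
$$
 B(\mathbf{1},\mathbf{1})=B(\mathbf{1},\lambda)=B(\mu,\mathbf{1})=B(\mu,\lambda)=0 .
$$
The pairs $\nu_i(\mathbf{1}),\nu_i(\mu)$ and $\nu_j(\mathbf{1}),\nu_j(\lambda)$ are bases of $F^2$. Hence $\Pi=0$. $\square$

\medskip
We have proved \eqref{weyl}. Let $\mathcal{T}\subset\mathcal{D}$ be the algebra generated over $\mathbb{E}$ by the $\hat z_i^{\pm1},\hat w_i^{\pm1}$. Its ordered monomials are linearly independent over $\mathbb{E}$, because the $z_i,w_i$ are algebraically independent over $E$. So $\mathcal{T}$ is the quantum torus \eqref{weyl}, and $\mathbb{B}$ is embedded in $\mathcal{D}$.

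Let $a^1,\cdots,a^g$ be the interior points of $N$, and let $D=\det(\hat x_i^{a^k})_{i,k}$. Let $D^{(k)}$ be the same determinant with the $k$-th column replaced by $\bigl(\sum_{a\in\partial N}H_a\hat x_i^a\bigr)_i$. Entries in different rows commute, so these determinants are well defined. The reduction of $D$ is nonzero. Multiply \eqref{baxter} on the right by the $(i,k)$ cofactor and sum over $i$. The result is the following.

\begin{corollary}\label{ER}
The quantum dimer Hamiltonians are $H_{a^k}=-D^{(k)}D^{-1}\in\mathbb{B}$.
\end{corollary}

Up to the reversal of all products, these are the Hamiltonians of \cite{ER,BT}.

\subsection{Rationality of the transform and of its inverse}

To finish the proof of Theorem \ref{th:quantum}, it remains to compare two subfields of $\mathcal{D}$.

\begin{proposition}
$\mathbb{A}=\mathbb{B}^{\mathfrak{S}_g}$.
\end{proposition}

\pf {\em The inclusion $\mathbb{B}^{\mathfrak{S}_g}\subset\mathbb{A}$.}
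Take $\Sigma$ as in Lemma \ref{bounded}. By $(*)$, the elements $t^c\hat\Delta_\sk$ and $t^cP(t)$ supported in $\Sigma$ span a subspace of codimension at most $g$ over $\mathbb{A}$. They vanish at $\hat x_i$. So for fixed $i$, the $\mathbb{A}$-span of all $\hat x_i^a$ has dimension at most $g$. The $\hat x_i^{a^k}$ are independent by $(*)$ and the $\mathfrak{S}_g$-symmetry, since $\det(p_i^{a^k})\neq0$. Hence they are a basis of this span.

In a product $\prod_i\hat x_i^{c_i}$ any factor can be moved to the left end and expanded in this basis. Doing so for each factor in turn, we see that $V=\mathbb{A}\mathcal{T}$ is spanned over $\mathbb{A}$ by the finitely many products $\prod_i\hat x_i^{a^{k_i}}$. Right multiplication by a nonzero element of $\mathcal{T}$ is an injective $\mathbb{A}$-linear map of $V$, and so it is bijective. Therefore $V$ contains $\mathbb{B}$.

The antisymmetrization of each spanning product is a multiple of $D$. So the antisymmetric part of $V$ is $\mathbb{A}D$. If $y\in\mathbb{B}^{\mathfrak{S}_g}$, then $yD$ is antisymmetric, and hence $y\in\mathbb{A}$.

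\smallskip
{\em The inclusion $\mathbb{A}\subset\mathbb{B}^{\mathfrak{S}_g}$.}
Since $\mathfrak{S}_g$ fixes $\mathbb{A}$, it suffices to show $X^{\gamma_e}\in\mathbb{B}$ for every edge. We use the fact that the solutions in $\mathcal{D}$ of a homogeneous linear system over $\mathbb{B}$ are spanned by solutions in $\mathbb{B}$.

By \eqref{hatDelta}, the coefficients of $\hat\Delta_\sk$ are those of $\Delta_\sk$ with $X$ rescaled by a character. So they satisfy the equations of Theorem \ref{known}(iii), with the Casimirs rescaled by powers of $q^{1/2}$. They also satisfy $\hat\Delta_\sk(\hat x_i)=0$ for all $i$. Together these form a linear system over $\mathbb{B}$. Its reduction has a one-dimensional space of solutions, and by $(*)$ so does the system itself. Therefore
$$
 \hat\Delta_\sk=r_\sk\Delta'_\sk,\qquad r_\sk\in\mathcal{D}^*,
$$
where $\Delta'_\sk$ has coefficients in $\mathbb{B}$.

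For $\sw\neq\so$, Proposition \ref{syzygy} becomes
$$
 \sum_{e\ni\sw}(k_er_{\sk(e)})\;t^{[\gamma_e]}\Delta'_{\sk(e)}=0 .
$$
By Lemma \ref{residue}(ii) and $(*)$, this is the only relation among the $t^{[\gamma_e]}\Delta'_{\sk(e)}$, up to a left factor. Hence there is $s_\sw\in\mathcal{D}^*$ with
\begin{equation}\label{gauge}
 k_e\,r_{\sk(e)}\in s_{\sw}\,\mathbb{B}^*\qquad(e\ni\sw).
\end{equation}
For $\sw=\so$ the corresponding sum equals $P(t)$, whose coefficients lie in $\mathbb{B}$ by Corollary \ref{ER}. In this case the $t^{[\gamma_e]}\Delta'_{\sk(e)}$ are independent. So \eqref{gauge} holds with $s_\so=1$.

On the edges of the spanning tree, $k_e\in\C(q^{1/2})^*$. Starting at $\so$ and applying \eqref{gauge} along the tree, we find that all $r_\sk$ and $s_\sw$ lie in $\mathbb{B}$. Then \eqref{gauge} gives $k_e\in\mathbb{B}$ for every edge. $\square$

\medskip
Since $\hat x_i$ reduces to $p_i$, this identification reduces to the spectral transform at $q=1$. Theorem \ref{th:quantum} is proved.

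\subsection*{Appendix A ~ Proof of Lemma \ref{twisted}}

Lift the spanning tree to the plane, and label the lifts of a vertex $\sv$ by $\sv+m$, $m\in\Z^2$. The lift of $e$ which starts at $\sw(e)+m$ ends at $\sk(e)+m'$, where $m'=m+[\gamma_e]$. Give this edge the values
$$
 u=\chi^{-m}u^\circ_e=\chi^{-m'}u^\bullet_e,\qquad v=\chi^{m}v^\circ_e=\chi^{m'}v^\bullet_e .
$$
Both $u$ and $v$ sum to zero at every vertex of the lifted graph. The quantity in the lemma is the sum of $\delta_\sv(u,v)$ over one lift of each vertex.

The plane is simply connected. So there is a function $h$ on the faces such that $u$ on an edge is the value of $h$ on its left minus the value on its right. For each $m$, the difference $h(\cdot+m)-\chi^{-m}h$ is a constant $c_m$, and
$$
 (\chi^{-m'}-1)c_m=(\chi^{-m}-1)c_{m'}\qquad(m,m'\in\Z^2).
$$
Since $\chi\neq(1,1)$, we can add a constant to $h$ so that all $c_m$ vanish.

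Let $\bar h_e$ be the mean of the values of $h$ on the two sides of $e$. The sums of $u$ in the definition of $\delta_\sv$ telescope, and $v$ sums to zero at $\sv$. This gives
$$
 \delta_\sv(u,v)=\pm\sum_{e\ni\sv}v_e\bar h_e ,
$$
with the sign $+$ at white vertices and $-$ at black vertices. The product $v_e\bar h_e$ is periodic. So each edge of $\Gamma$ contributes twice, with opposite signs. $\square$

\subsection*{Appendix B ~ Proofs of Lemmas \ref{residue} and \ref{independent}}

\noindent{\em Proof of Lemma \ref{residue}.}
(i) The form $\dlog z/\theta_2P$ is a Poincar\'e residue, so it has no zeros or poles on $C\cap(\C^*)^2$. Near the boundary point of a zig-zag path $\alpha$, take monomial coordinates $y=x^{[\alpha]}$ and $s$, with the boundary at $s=0$. On $C$ we have $\omega_e=\pm P_e\,\dlog s/(y\partial_yP)$. As $P_e$ is supported in $N$, the pole is at most simple.

Multiplying the weight of $e$ by $\lambda$ replaces $P$ by $P+(\lambda-1)P_e$, up to a constant factor. By Theorem \ref{known}(i), it multiplies the root $y=\mp X^{-\alpha}$ of the boundary polynomial by $\lambda^{-\alpha(e)}$. Differentiating at $\lambda=1$, we find that the residue of $\omega_e$ is $\pm\alpha(e)$, with a sign depending only on $\alpha$. This locates the poles.

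At a white vertex of valence $d$, the $d$ zig-zag paths are distinct, and each uses two consecutive edges with opposite signs. So the matrix of residues is, up to signs, the incidence matrix of a $d$-gon. It has rank $d-1$. Finally $\sum P_e=P$ vanishes on $C$.

(ii) On $C$ the adjugate of $K$ has rank one. Write its entries, divided by the monomial used in \eqref{P}, as $\psi_\sk\phi_\sw$. Then $P_e=\phi_{\sw(e)}K_e\psi_{\sk(e)}$ and $\Delta_\sk=\phi_\so\psi_\sk$ on $C$. By (i), none of the functions $\phi_\sw,\psi_\sk$ vanishes identically. For $e\ni\sw$ we have
$$
 K_e\Delta_{\sk(e)}=(\phi_\so/\phi_\sw)\,P_e\quad\text{on }C .
$$
So by (i), the only possible relation among these polynomials is the vanishing of their sum. The sum is $0$ for $\sw\neq\so$ and $P$ for $\sw=\so$. $\square$

\medskip
\noindent{\em Proof of Lemma \ref{independent}.}
It suffices to treat generic complex weights. Let $\lambda\neq0$ be supported on two consecutive edges at $\so$, and put $\omega=\sum\lambda_e\omega_e$. Since the valence is at least three, $\omega\neq0$ by Lemma \ref{residue}(i). Its polar divisor is bounded by the sum $A$ of the boundary points of three zig-zag paths, and it vanishes on $S$. The condition $\tau_i(\lambda)=0$ says that $\omega$ vanishes at least twice at $p_i$.

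So if $\tau_i(\lambda)=\tau_j(\lambda)=0$, then the class
$$
 K_C+A-S-p_i-p_j
$$
is effective, where $K_C$ is the canonical class. This class has degree $g-1$. For fixed $C$ and $A$ it defines a map from $C^g$ to $\mathrm{Pic}^{g-1}(C)$. The differential of this map is minus that of the Abel map, with two columns doubled, so the map is dominant. By Theorem \ref{known}(ii), $S$ is a generic divisor of degree $g$ on $C$. Hence the class lies outside the theta divisor and is not effective.

Thus $(\tau_i,\tau_j)$ is injective on a two-dimensional space. $\square$

\subsection*{Appendix C ~ Proof of Lemma \ref{bounded}}

Work on the toric surface of $N$. For a nonzero Laurent polynomial $Q$, let $Z_Q$ be the smallest divisor supported on the boundary with $\mathrm{div}\,Q+Z_Q\geq0$. Multiplication by $Q$ maps $\mathcal{O}(-Z_Q)$ to $\mathcal{O}$. Let $\mathcal{I}$ be the sum of the images for $Q=P$ and all $Q=\Delta_\sk$. The zero scheme of $\mathcal{I}$ lies in $C$, and its part in $(\C^*)^2$ is $S$.

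We show that it does not contain the boundary point of any zig-zag path $\alpha$. Choose a black vertex $\sk$ on $\alpha$. The matchings in \eqref{Delta} do not cover $\sk$, whereas $\alpha$ has nonzero values on two edges at $\sk$. So no two of these matchings differ by a nonzero multiple of $\alpha$. Take the initial form of $\Delta_\sk$ along the side of $\alpha$ and substitute $x^{[\alpha]}=\mp X^{-\alpha}$. Its monomials remain distinct, so the result is nonzero for generic $X$. Therefore $\mathcal{I}$ is the ideal sheaf of $S$.

Let $\mathcal{L}$ be the ample line bundle defined by $N$. By Serre's vanishing theorem, for large $m$ the map
$$
 \bigoplus_QH^0\bigl(\mathcal{L}^m(-Z_Q)\bigr)\longrightarrow H^0(\mathcal{I}\otimes\mathcal{L}^m)
$$
is surjective, and its target has codimension $g$ in $H^0(\mathcal{L}^m)$. The summand for $Q$ is spanned by the monomials $x^c$ such that $x^cQ$ is supported in $mN$. So the lattice points of $mN$, or of any integral translate of it, have the required property. For large $m$, such a translate contains any given finite set. $\square$

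\end{document}
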